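\documentclass[11pt]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ag}{\mathcal{A}_g}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\Kbar}{\overline{K}}
\newcommand{\Spec}{\mathrm{Spec}\,}
\newcommand{\End}{\mathrm{End}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\GSp}{\mathrm{GSp}}
\newcommand{\dist}{\mathrm{dist}}

\begin{document}

\title[Shimura curves in the Schottky locus modulo $p$]{On Shimura curves in the Schottky locus\\ in characteristic $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

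\begin{abstract}
  We show that a Shimura curve with good reduction at an odd prime $p$, whose reduction contains a
  superspecial point, does not lie generically in the Schottky locus modulo $p$ once $g$ exceeds an
  explicit bound $B(p)\sim p^2/2$. The bound is independent of the Shimura datum and of the level.
  We also bound the genus of all curves whose Jacobian is geometrically isogenous, with degree prime
  to $p$, to a product of powers of given Abelian varieties over a function field with a common
  supersingular fiber. This has consequences over $\C$ for families which are not Shimura curves.

  At a supersingular point the Frobenius acts as a scalar, so it respects every level structure. The
  stable curve at such a point is therefore a tree of small curves with bounded valency. For large
  $g$ this tree is too long for the height of the family.
\end{abstract}

\maketitle

\tableofcontents


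\section{Introduction}

Let $p$ be an odd prime and $k=\overline{\F}_p$. Let $U$ be the reduction to $k$ of a Shimura curve
in $\Ag$, the moduli space of principally polarized Abelian varieties of dimension $g\geq 2$. Our
main result is the following.

\begin{theorem}[Shimura curves in the Schottky locus modulo $p$]\label{theorem1}
  Assume that the Shimura curve has good reduction at $p$ and that $U$ contains a superspecial
  point. If $U$ lies generically in the Schottky locus, then $g\leq B(p)$, where
  $$ B(p)=\frac{p(p-1)}{2}\cdot
     \begin{cases}
       \dfrac{p-1}{p-13} & \text{for } p\geq 17,\\[2ex]
       p^{\,6+36/(p-1)}  & \text{for } 3\leq p\leq 13.
     \end{cases} $$
\end{theorem}

Here $U$ \emph{lies generically in the Schottky locus} if its geometric generic point is the
polarized Jacobian of a smooth curve. Shimura curves are of Hodge type, and good reduction is defined
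in Section \ref{secShimura}. An Abelian variety over $k$ is \emph{superspecial} if it is isomorphic to
a product of supersingular elliptic curves.

The curve $U$ may have any genus and any level. It may be compact, and its Higgs bundle may have a
flat part. Every Shimura curve satisfies the two hypotheses for a set of primes of positive density,
as one sees by reducing a CM point. They hold in particular for the modular curves whose Abelian
varieties are related to $E^g$ by an isogeny of degree prime to $p$.

Over $\C$, the conjecture of Coleman and Oort predicts that no Shimura variety of positive dimension
lies generically in the Schottky locus for large $g$. All known examples have $g\leq 7$, see
\cite{MoonenOort}. Hain \cite{Hain} and de Jong and Zhang \cite{deJongZhang} excluded many Shimura
varieties of higher dimension. Kukulies \cite{Kukulies} treated rational Shimura curves with strictly
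maximal Higgs field, with a bound depending on the number of cusps. Lu and Zuo \cite{LuZuo} gave
absolute bounds for several classes of Shimura curves. In a recent preprint, Chen \cite{Chen} proves
the conjecture for $g\geq 1000$.

The arguments of Lu and Zuo and of Chen use the Miyaoka--Yau inequality, which fails in
characteristic $p$. Their theorems cannot be specialized either, since a reduction may lie in the
Schottky locus although the complex curve does not. In characteristic $p$ the closest earlier result
is the one on which \cite{Kukulies} rests. It bounds the genus of a family of curves with Jacobian
isogenous to $E^g$ in terms of the elliptic surface $E\to Y$ and of the degree of the covering of $Y$
over which the family and the isogeny are defined. This degree is unbounded as the level grows. We
remove the dependence on it, and we do not need the factors to be elliptic curves.

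\begin{theorem}[Bound for the genus]\label{theorem2}
  Let $K$ be the function field of a curve over $k$. Let $A_1,\ldots,A_n$ be Abelian varieties over
  $K$ which have good and supersingular reduction at a common place. Then there is a number
  $B=B(A_1,\ldots,A_n)$ with the following property. If $C$ is a smooth curve of genus $g$ over
  $\Kbar$ and there is a $\Kbar$-isogeny
  $$ A_1^{m_1}\times\cdots\times A_n^{m_n}\longrightarrow J(C) $$
  of degree prime to $p$, then $g\leq B$.
\end{theorem}

The condition on the degree cannot be omitted, since there are supersingular curves of arbitrarily
large genus. By specialization we obtain a version of Theorem (\ref{theorem2}) over $\C$, see Theorem
(\ref{theorem3}). For instance, let $E$ and $E'$ have $j$-invariants $t$ and $1728-t$ with $t\in\C$
transcendental. Then the complex curves whose Jacobian is isogenous to some $E^a\times E'^b$, with
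degree prime to $11$, have bounded genus. This is a case of the boundedness question of Ekedahl and
Serre \cite{EkedahlSerre}. It is not covered by the conjecture of Coleman and Oort, because the line
$j+j'=1728$ is not a Shimura curve. Theorem (\ref{theorem1}) also excludes the Hilbert modular
varieties modulo $p$ of large dimension, see Corollary (\ref{corHigher}).

We do not prove the whole analogue of the conjecture in characteristic $p$. Theorem (\ref{theorem1})
leaves out $p=2$, the primes of bad reduction, and the Shimura curves without superspecial points.
The complex conjecture for $8\leq g<1000$ is not settled here either.

As in \cite{Kukulies}, we produce singular fibers by counting points over finite fields and compare
their nodes with the height of the family. Kukulies uses the fibers over many points of small degree.
On a covering of high level, most of these points acquire large residue fields. Ihara
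\cite{IharaRemarks} observed that supersingular points do not, because their Frobenius is a scalar. So
we use only these points.

Such a fiber has fewer than $2g$ nodes, so counting them is not enough. Instead we give a node which
separates genus $i$ from genus $g-i$ the weight $i(g-i)$. By an inequality of Zhang
\cite{ZhangAdmissible}, the total weight is at most $3g$ times the height, which is of order $g^2$. On
the other hand, a scalar Frobenius fixes the dual tree. Hence it bounds the genus of each component
and also the number of nodes on it. Such a tree has weight at least of order $g^2\log g$.


\section{Shimura curves and superspecial points}\label{secShimura}

Let $Y$ be a smooth, projective, connected curve over $k$ and $K=k(Y)$. An Abelian variety $A$ over
$\Kbar$ extends to a semi-Abelian scheme $\mathcal A$ over some finite covering $Y'\to Y$. If $e$ is
the zero section, the \emph{height} of $A$ is
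$$ h(A)=\frac{\deg e^*\Omega^1_{\mathcal A/Y'}}{\deg(Y'\to Y)}. $$
It does not depend on $Y'$ and it is additive on products. It is invariant under isogenies of degree
prime to $p$, since these are isomorphisms on the Lie algebras of the semi-Abelian schemes.

Let $\Lambda$ be a lattice of rank $2g$ with a perfect alternating form, and let $(G,X)$ be a Shimura
subdatum of the Siegel datum of $\Lambda\otimes\Q$. We say that the Shimura variety has \emph{good
reduction at $p$} if the closure of $G$ in $\GSp(\Lambda\otimes\Z_{(p)})$ is reductive. We take the
level $G(\Z_p)$ at $p$ and a sufficiently small level away from $p$. By Kisin \cite{Kisin} there is a
smooth integral model. It is finite over the Siegel moduli space with a suitable level structure. By a
\emph{reduction} of the Shimura variety we mean a connected component of a geometric special fiber.

Now let $\dim X=1$. Let $U$ be a reduction, $A\to U$ the universal family and $Y$ the smooth
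compactification of $U$. Put $S=Y-U$ and $\chi=\deg\Omega^1_Y(\log S)$. We need two known facts.

\begin{theorem}[Height and strata of a Shimura curve]\label{thmStrata}
  \mbox{}
  \begin{enumerate}
    \item[(i)] We have $\chi>0$ and $h(A)\leq g\chi/2$.
    \item[(ii)] There is a set $\Sigma\subset U(k)$ of $(p^f-1)\chi/2$ points, for some $f\geq 1$,
      such that the isomorphism class of $A_x[p]$ is constant on $\Sigma$ and constant on
      $U(k)-\Sigma$.
  \end{enumerate}
\end{theorem}

\begin{proof}
  By \cite{MadapusiPera} the integral model has a smooth compactification with \'etale boundary, and
  $A$ extends to a semi-Abelian scheme over it. So $\chi$ and $h(A)$ are the same as for the complex
  curve. That curve is hyperbolic, and the bound in (i) is the Arakelov inequality \cite{Faltings,
  Deligne}.

  For (ii) we use the Ekedahl--Oort stratification \cite{ZhangEO, ShenZhang}. The group scheme
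  $A_x[p]$ is constant on each stratum. A curve has two strata, the $\mu$-ordinary locus and its
  finite complement $\Sigma$. They are pulled back from the adjoint Shimura curve along a finite
  \'etale map, see \cite[\S3.4]{Kisin} and \cite{ShenZhang}. Hence $\#\Sigma/\chi$ depends only on the
  adjoint datum, which comes from a quaternion algebra over a totally real field. For these curves
  $\Sigma$ is the set of supersingular points in the sense of \cite{Carayol}. Their number is
  $(p^f-1)\chi/2$, where $p^f$ is the norm of the prime at which we reduce. This is Deuring's mass
  formula for modular curves and Ihara's formula for compact ones, see \cite{IharaCongruence,
  IharaRemarks}.
\end{proof}

\begin{corollary}[Many superspecial points]\label{corMany}
  Let $s$ be the number of superspecial points of $U$. If $s>0$, then
  $$ h(A)\leq\frac{s\,g}{p-1}. $$
\end{corollary}

\begin{proof}
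  An Abelian variety is superspecial if and only if its $a$-number is $g$ \cite{Oort}, and this is a
  property of its $p$-torsion. The superspecial locus of $\Ag$ is finite, so it contains no point of
  $U-\Sigma$. Hence $s=\#\Sigma\geq(p-1)\chi/2$, and we apply Theorem (\ref{thmStrata})(i).
\end{proof}


\section{Reduction to finite fields}

The families we consider need not be defined over a small finite field. We show that their formal
neighborhoods at supersingular points are. Let $\Omega$ be an algebraic closure of $k((t))$, with its
valuation normalized by $v(t)=1$. From now on $q$ denotes an even power of $p$.

\begin{definition}[Scalar reduction]
  A principally polarized Abelian variety over $\Omega$ has \emph{$q$-scalar reduction} if it is the
  base change of a principally polarized Abelian scheme over $\F_q[[t]]$ whose special fiber has
  Frobenius endomorphism $\sqrt q$ or $-\sqrt q$.
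\end{definition}

The first source of scalar reduction is the superspecial locus of a Shimura curve.

\begin{proposition}[Shimura curves descend locally]\label{proShimura}
  Let $A\to U$ be as in Section \ref{secShimura} and let $x\in U(k)$ be superspecial. Then there is an
  isomorphism $\widehat{\mathcal O}_{U,x}\simeq k[[t]]$ for which $A_\Omega$ has $p^2$-scalar
  reduction.
\end{proposition}

\begin{proof}
  We recall the description of $\widehat{\mathcal O}_{U,x}$ from \cite[\S1.5 and
  Prop.~2.3.5]{Kisin}. Let $M$ be the Dieudonn\'e module of $A_x$ over $W(k)$, with Frobenius
  $\varphi$. The tensors which define $G$ have crystalline realizations $s_\alpha\in M^\otimes$. They
  are fixed by $\varphi$, their stabilizer $G_M\subset\GL(M)$ is reductive, and the Hodge filtration
  on $M/pM$ is induced by a cocharacter $\mu$ of $G_M$. From such data, over any perfect field, a
  construction of Faltings gives a deformation of the $p$-divisible group over the completion of the
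  opposite unipotent subgroup of $G_M$ attached to $\mu$. Modulo $p$, this deformation is the
  restriction of $A[p^\infty]$ to $\widehat{\mathcal O}_{U,x}$.

  Since $g\geq2$, we have $A_x\simeq E_0^g$, where $E_0$ is an elliptic curve over $\F_{p^2}$ with
  Frobenius $-p$. This gives a Dieudonn\'e module $M_0$ over $W(\F_{p^2})$ such that
  $$ M=M_0\otimes W(k)\quad\text{and}\quad\varphi^2=-p\cdot(1\otimes\sigma^2), $$
  where $\sigma$ is the Frobenius of $W(k)$. The group $G$ contains the scalars, so every $s_\alpha$
  involves $M$ and its dual equally often. On such tensors the factor $-p$ cancels and
  $\varphi^2=1\otimes\sigma^2$. Therefore all $s_\alpha$ lie in $M_0^\otimes$, and $G_M$ is defined
  over $W(\F_{p^2})$.

  The Hodge filtration is defined over $\F_{p^2}$ as well. By \cite[\S1.1]{Kisin} we may therefore
  choose $\mu$ over $W(\F_{p^2})$. Then the deformation is defined over $\F_{p^2}[[t]]$. The
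  polarization of $A_x$ is defined over $\F_{p^2}$, as are all endomorphisms of $E_0^g$. It lifts to
  $\F_{p^2}[[t]]$ because it lifts to $k[[t]]$. The theorem of Serre and Tate and Grothendieck's
  existence theorem now give the required Abelian scheme.
\end{proof}

The second source is an arbitrary isogeny of degree prime to $p$.

\begin{proposition}[Isogenies descend locally]\label{proIsogeny}
  Let $\mathcal A$ be an Abelian scheme over $\F_q[[t]]$ whose special fiber has Frobenius $\sqrt q$.
  Let $(J,\theta)$ be a principally polarized Abelian variety over $\Omega$ and let $\mathcal
  A_\Omega\to J$ be an isogeny of degree $N$ prime to $p$. Then $(J,\theta)$ has $q$-scalar reduction.
\end{proposition}

\begin{proof}
  The group scheme $\mathcal A[N]$ is \'etale, and the fundamental group of $\Spec\F_q[[t]]$ acts on
  it through powers of the integer $\sqrt q$. So every subgroup of $\mathcal A[N](\Omega)$ comes from
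  an \'etale subgroup scheme over $\F_q[[t]]$. Dividing by the kernel of the isogeny, we get a model
  $\cJ$ of $J$. The special fibers of $\cJ$ and of its dual both have Frobenius $\sqrt q$.

  Like every homomorphism of Abelian varieties, $\theta$ is defined over the separable closure of
  $\F_q((t))$. Reduction of homomorphisms is injective and commutes with the action of Galois. Every
  homomorphism between the two geometric special fibers commutes with $\sqrt q$, so it is Galois
  invariant. Hence $\theta$ is defined over $\F_q((t))$, and it extends to $\cJ$.
\end{proof}

It remains to pass from the Jacobian to the curve.

\begin{proposition}[Curves descend]\label{proCurves}
  Let $F$ be a field of characteristic $p$. Let $(J,\theta)$ be a principally polarized Abelian
  variety over $F$ which is geometrically the Jacobian of a smooth curve $C$ of genus $g\geq2$. Then
  $C$ has a model over $F$ whose Jacobian is the twist of $J$ by a character of order at most $2$.
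\end{proposition}

\begin{proof}
  Let $\mathcal N$ be the stack of hyperelliptic curves of genus $g$ if $C$ is hyperelliptic, and the
  stack of non-hyperelliptic ones otherwise. Since $p\neq 2$, the Torelli morphism $\mathcal N\to\Ag$
  is unramified in both cases \cite[\S2]{OortSteenbrink}. Its fiber over $(J,\theta)$ is therefore
  \'etale over $F$. It is not empty, so it has a point over a finite Galois extension of $F$. In this
  situation the assertion is Serre's descent theorem \cite{Serre}.
\end{proof}


\section{Bounding the genus in characteristic p}

Let $C$ be a smooth curve of genus $g\geq2$ over $\Omega$ whose Jacobian has good reduction. The dual
graph of its stable reduction is a tree. A node $e$ has a local equation $xy=a$, and $\nu_e=v(a)$ is
its \emph{thickness}. It divides the reduction into two \emph{sides} of arithmetic genus $i_e$ and
$g-i_e$. We put
$$ \delta(C)=\sum_e\nu_e\cdot i_e(g-i_e). $$

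We start with the upper bound. It follows from Zhang's theorem that the admissible dualizing sheaf has
non-negative self-intersection \cite{ZhangAdmissible}. In characteristic zero, Moriwaki
\cite{Moriwaki} proved a sharper inequality. We include a direct proof of the case we need, which
works in every characteristic.

\begin{proposition}[Upper bound for $\delta$]\label{upperBound}
  Let $f:X\to Y$ be a relatively minimal semistable family of curves of genus $g\geq2$, with $X$
  smooth and with smooth generic fiber. Then
  $$ \sum_e i_e(g-i_e)\leq 3g\cdot\deg f_*\omega_{X/Y}, $$
  where $e$ runs through the nodes of the fibers of compact type.
\end{proposition}

\begin{proof}
  Write $\omega=\omega_{X/Y}$ and let $F$ be the class of a fiber. Let $F'_e$ and $F''_e$ be the sides
  of $e$, of genus $i=i_e$ and $j=g-i$. Then
  $$ F'_e+F''_e\equiv F,\qquad (F'_e)^2=-1,\qquad \omega\cdot F'_e=2i-1. $$
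  Sides of different nodes have intersection number zero. Consider the $\Q$-divisors
  $$ W=\sum_e\frac{(2j-1)^2F'_e+(2i-1)^2F''_e}{4g(g-1)},\qquad
     H=\omega-W-\frac{\omega^2}{4g(g-1)}\,F. $$
  Up to a multiple of $F$, we have $W\equiv\sum_e\frac{j-i}{g}F'_e$. We claim that $H$ is nef.

  First let $P$ be a section. Let $G_e$ be the side of $e$ which does not meet $P$ and put
  $a_e=\omega\cdot G_e$. The divisor $\omega-(2g-2)P+\sum_e a_eG_e$ has degree zero on $F$. By the
  Hodge index theorem its square is not positive. Since $P^2=-\omega\cdot P$, this says
  $$ \omega^2-4g(g-1)\,\omega\cdot P+\sum_e a_e^2\leq 0, $$
  which is the inequality $H\cdot P\geq0$.

  Next let $P$ be any irreducible horizontal curve and $Y'$ its normalization. Then $P$ gives a
  section of the minimal resolution $X'$ of $X\times_YY'$. The sheaf $\omega$ pulls back to
  $\omega_{X'/Y'}$. Over a point with ramification index $r$, a node $e$ is replaced by $r$ nodes with
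  the same $i$ and $j$, and $F'_e$ pulls back to the sum of their $r$ corresponding sides. The same
  holds for $F''_e$. So $H$ pulls back to the divisor $H$ of the family $X'\to Y'$, and again
  $H\cdot P\geq 0$.

  Finally we consider vertical curves. On a fiber which is not of compact type, $H$ has the same
  degrees as $\omega$, and these are not negative. On a fiber of compact type we find
  $$ H\cdot F'_e=2i-1+\frac{j-i}{g}=\frac{2g-2}{g}\cdot i, $$
  and likewise for $F''_e$. A component is obtained from its fiber by removing disjoint sides. Hence
  $H$ has degree $\frac{2g-2}{g}\cdot g'\geq0$ on a component of genus $g'$. This proves the claim.

  It follows that
  \begin{align*}
    0\leq H^2&=\frac{g-1}{g}\,\omega^2-\sum_e\Big(\frac{(2i-1)(2j-1)}{g}+\frac{(j-i)^2}{g^2}\Big)\\
             &=\frac{g-1}{g}\Big(\omega^2-\sum_e\Big(\frac{4ij}{g}-1\Big)\Big).
  \end{align*}
  By Noether's formula, $12\deg f_*\omega$ is the sum of $\omega^2$ and the number of all nodes in the
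  fibers. So $12\deg f_*\omega\geq\frac4g\sum_e ij$.
\end{proof}

For the lower bound we put
$$ \gamma(q)=\frac{q-\sqrt q}{2}. $$
The following estimate for a single component is due to Ihara \cite{IharaRemarks}.

\begin{proposition}[Curves with scalar Frobenius]\label{explicitBound}
  Let $D$ be a smooth, projective, geometrically connected curve of genus $g'$ over $\F_q$. Assume
  that the Frobenius acts on $H^1(D_k,\Q_\ell)$ as $\pi=\pm\sqrt q$. Then
  $$ g'\leq\gamma(q)\quad\text{and}\quad\#D(\F_q)\leq q^{3/2}+1. $$
\end{proposition}

\begin{proof}
  Counting points over $\F_q$ and over $\F_{q^2}$ gives
  $$ 0\leq q+1-2g'\pi\leq q^2+1-2g'q. $$
  For $\pi=-\sqrt q$ the second inequality says $g'\leq\gamma(q)$. For $\pi=\sqrt q$ the first one
  says $g'\leq(q+1)/(2\sqrt q)$, which is less than $\gamma(q)$ as $q\geq9$. In both cases
  $\#D(\F_q)\leq q+1+2\gamma(q)\sqrt q=q^{3/2}+1$.
\end{proof}

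\begin{proposition}[Lower bound for $\delta$]\label{lowerBound}
  Let $C$ be a smooth curve of genus $g\geq2$ over $\Omega$ whose Jacobian has $q$-scalar reduction.
  Put $\gamma=\gamma(q)$ and $Q=q^{3/2}$. Then
  $$ \delta(C)\geq\frac{g(g-\gamma)}{4}\quad\text{and}\quad
     \delta(C)\geq\frac{g^2}{4}\Big(\log_Q\frac{g}{\gamma}-2\Big). $$
\end{proposition}

\begin{proof}
  Let $\cJ$ be the given model of the Jacobian over $\F_q[[t]]$. By Proposition (\ref{proCurves}), the
  curve $C$ is defined over $\F_q((t))$, and its Jacobian is the twist of the generic fiber of $\cJ$
  by a character $\varepsilon$ with $\varepsilon^2=1$. If $\varepsilon$ is unramified, let
  $R=\F_q[[t]]$. Otherwise let $R$ be the ring of integers of the quadratic extension defined by
  $\varepsilon$. In both cases $R$ has residue field $\F_q$, and over $R$ the Jacobian of $C$ has good
  reduction with Frobenius $\pm\sqrt q$.

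  By \cite{DeligneMumford}, $C$ has a stable model over $R$, and its special fiber $C_0$ is of compact
  type. Since $R$ has ramification index at most $2$, every node has thickness $\nu_e\geq\frac12$. Let
  $T$ be the dual tree of $C_0\otimes k$. For a vertex $u$, let $C_u$ be the corresponding component
  and $g_u$ its genus.

  The Frobenius acts as a scalar on
  $$ H^1(C_0\otimes k,\Q_\ell)=\bigoplus_u H^1(C_u,\Q_\ell). $$
  So it preserves each summand and fixes every vertex with $g_u>0$. By stability these include all
  leaves of $T$. An automorphism of a finite tree which fixes the leaves is trivial. Therefore all
  components and all nodes are defined over $\F_q$. Proposition (\ref{explicitBound}) shows that
  $g_u\leq\gamma$ and that every vertex has valency at most $Q+1$.

  An edge $e$ lies on the path from $u$ to $w$ exactly if it separates $u$ from $w$. Summing over
  ordered pairs of vertices, we get
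  $$ \delta(C)\geq\frac12\sum_e i_e(g-i_e)=\frac14\sum_{u,w}g_ug_w\,\dist(u,w). $$
  Let $b_r(u)$ be the sum of the $g_w$ with $\dist(u,w)\leq r$. Then
  $$ \sum_w g_w\,\dist(u,w)=\sum_{r\geq0}\big(g-b_r(u)\big), $$
  and no term on the right is negative. The term with $r=0$ is at least $g-\gamma$. This gives the
  first inequality.

  For the second one we may assume $g\geq\gamma$. A ball of radius $r$ in $T$ has at most
  $1+(Q+1)(Q^r-1)/(Q-1)\leq2Q^r$ vertices, so $b_r(u)\leq2\gamma Q^r$. With
  $d=\lfloor\log_Q(g/\gamma)\rfloor$ we find
  $$ \sum_{r=0}^{d-1}\big(g-b_r(u)\big)\geq dg-\gamma Q^d\geq(d-1)\,g
     \geq g\Big(\log_Q\frac g\gamma-2\Big). $$
  Multiplying by $g_u/4$ and summing over $u$ finishes the proof.
\end{proof}

Now we compare the two bounds. Let $K=k(Y)$ and let $J$ be a principally polarized Abelian variety
over $\Kbar$. We say that $J$ has \emph{$q$-scalar reduction above $y\in Y(k)$} if there is an
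isomorphism $\widehat{\mathcal O}_{Y,y}\simeq k[[t]]$ such that $J_\Omega$ has $q$-scalar reduction for
every $K$-embedding $\Kbar\to\Omega$.

\begin{theorem}[The genus is bounded]\label{genusBound}
  Let $C$ be a smooth curve of genus $g\geq2$ over $\Kbar$. Assume that its Jacobian $J$ has
  $q$-scalar reduction above $s\geq1$ points of $Y$, and put $\rho=h(J)/(sg)$. Then
  $$ (1-12\rho)\,g\leq\gamma(q)\quad\text{and}\quad g\leq\gamma(q)\cdot q^{\,3+18\rho}. $$
  Neither bound involves the degree over $K$ of a field of definition of $C$.
\end{theorem}

\begin{proof}
  Choose a finite covering $Y'\to Y$, of degree $N$, over which $C$ has a regular semistable model
  $f:X\to Y'$ as in Proposition (\ref{upperBound}). Then $\deg f_*\omega_{X/Y'}=N\cdot h(J)$.

  Let $\delta_0$ be either of the two lower bounds in Proposition (\ref{lowerBound}). Let $y'\in Y'$
  lie over one of the $s$ points, with ramification index $r$, and choose an embedding
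  $\Kbar\to\Omega$ which induces $y'$. A node of thickness $\nu$ on the stable model gives $r\nu$
  nodes of the same type on the fiber $X_{y'}$. So this fiber contributes
  $r\cdot\delta(C_\Omega)\geq r\delta_0$ to the sum in Proposition (\ref{upperBound}). The
  ramification indices over a point of $Y$ add up to $N$. Hence $sN\delta_0\leq3gN\,h(J)$, that is,
  $$ \delta_0\leq 3g^2\rho. $$
  The two choices of $\delta_0$ give $g-\gamma(q)\leq12\rho g$ and
  $\log_Q(g/\gamma(q))\leq2+12\rho$.
\end{proof}


\section{Conclusion}

We can now prove the two theorems of the introduction.

\begin{proof}[Proof of Theorem (\ref{theorem1})]
  Let $s\geq1$ be the number of superspecial points of $U$. By Proposition (\ref{proShimura}), the
  geometric generic fiber of $A\to U$ has $p^2$-scalar reduction above each of them. By assumption it
  is the Jacobian of a smooth curve. Corollary (\ref{corMany}) says that $\rho\leq1/(p-1)$. Since
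  $\gamma(p^2)=p(p-1)/2$, Theorem (\ref{genusBound}) gives
  $$ \frac{p-13}{p-1}\cdot g\leq\frac{p(p-1)}{2}\quad\text{and}\quad
     g\leq\frac{p(p-1)}{2}\cdot p^{\,6+36/(p-1)}. $$
  We use the first inequality for $p\geq17$ and the second one for $p\leq 13$.
\end{proof}

\begin{proof}[Proof of Theorem (\ref{theorem2})]
  Let $K=k(Y)$ and let $y$ be the common place of supersingular reduction. The curve $Y$, the point
  $y$, a local parameter $t$ at $y$ and all $A_i$ are defined over a finite field $\F_q$. After
  enlarging $q$, the reduction of each $A_i$ at $y$ has Frobenius $\sqrt q$. This choice of $q$ does
  not depend on $C$.

  We may assume $g\geq2$. By Proposition (\ref{proIsogeny}), $J(C)$ has $q$-scalar reduction above
  $y$. Let $c$ be the largest of the numbers $h(A_i)/\dim A_i$. Then
  $h(J(C))=\sum_i m_i\,h(A_i)\leq cg$. So by Theorem (\ref{genusBound}) with $s=1$ we may take
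  $B=\gamma(q)\cdot q^{\,3+18c}$.
\end{proof}

The bound in Theorem (\ref{theorem1}) is the same for all Hecke translates of a curve. So it extends
to Shimura varieties of higher dimension.

\begin{corollary}[Shimura varieties of higher dimension]\label{corHigher}
  Let $(G,X)$ have good reduction at $p$. Assume that it has a one-dimensional subdatum with good
  reduction at $p$, a reduction of which contains an ordinary and a superspecial point. If $g>B(p)$,
  then no reduction $Z$ of the Shimura variety of $(G,X)$ lies generically in the Schottky locus.

  In particular, this holds for the Hilbert modular variety of every totally real field of degree
  $g>B(p)$ in which $p$ is unramified.
\end{corollary}

\begin{proof}
  Suppose that a non-empty open subset of $Z$ consists of Jacobians of smooth curves. The prime-to-$p$
  Hecke orbit of an ordinary point is Zariski dense in the special fiber \cite{vanHoften}. So a
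  prime-to-$p$ Hecke translate of the given curve meets this open subset. The translate arises by
  changing the lattice $\Lambda$ away from $p$. It has good reduction and contains a superspecial
  point, which contradicts Theorem (\ref{theorem1}).

  For a Hilbert modular variety we take the subdatum given by the diagonal $\GL_2$. Its Abelian
  varieties are isogenous to $E^g$ with degree prime to $p$. They are ordinary if $E$ is ordinary and
  superspecial otherwise.
\end{proof}

Finally we return to the complex numbers. Let $L\subset\C$ be an algebraically closed subfield with a
valuation whose residue field is $\Kbar$, where $K=k(Y)$ as before. The reduction step in the next
proof is the one of \cite[\S4]{Kukulies}.

\begin{theorem}[Bound for the genus over $\C$]\label{theorem3}
  Let $A_1,\ldots,A_n$ be Abelian varieties over $L$ with good reduction. Assume that the reductions
  $\widetilde A_i$ come from Abelian varieties over $K$ as in Theorem (\ref{theorem2}), and that
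  $$ \End_L\Big(\prod_iA_i\Big)\longrightarrow\End_{\Kbar}\Big(\prod_i\widetilde A_i\Big) $$
  is bijective. Let $C$ be a smooth complex curve of genus $g$ with an isogeny
  $\prod_iA_i^{m_i}\to J(C)$ of degree prime to $p$. Then $g\leq B(\widetilde A_1,\ldots,\widetilde
  A_n)$.
\end{theorem}

\begin{proof}
  We may assume $g\geq2$. The isogeny and the polarization of $J=J(C)$ are defined over $L$. By
  Torelli's theorem, so is $C$. The Jacobian has good reduction $\widetilde J$, and the isogeny
  reduces to an isogeny $\prod_i\widetilde A_i^{m_i}\to\widetilde J$ of the same degree.

  By assumption, the injection $\End(J)\to\End(\widetilde J)$ becomes bijective after tensoring with
  $\Z_{(p)}$. Its cokernel has no $\ell$-torsion for $\ell\neq p$, because an endomorphism whose
  reduction kills $\widetilde J[\ell]$ also kills $J[\ell]$. So it is bijective.

  The stable reduction $\widetilde C$ is of compact type, with Jacobian $\widetilde J$. Suppose that
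  it is singular. Then $\End(\widetilde J)$ contains an idempotent different from $0$ and $1$ which is
  fixed by the Rosati involution. It lifts to $J$ and splits $J$ as a principally polarized Abelian
  variety. This is impossible, because the theta divisor of a smooth curve is irreducible. So
  $\widetilde C$ is smooth, and Theorem (\ref{theorem2}) applies to it.
\end{proof}

\begin{example}
  Let $t\in\C$ be transcendental and let $E$ and $E'$ have $j$-invariants $t$ and $1728-t$. Let
  $p\equiv11\pmod{12}$ and extend the Gauss valuation at $p$ from $\Q(t)$ to its algebraic closure
  $L$. The two reductions are not isotrivial, so their endomorphism rings are $\Z$.

  They are not isogenous. Indeed, their heights are equal, and the Frobenius isogeny multiplies the
  height by $p$. So an isogeny of minimal degree $N$ would be cyclic with $p\nmid N$. The modular
  polynomial of level $N$ is irreducible over $k$, and it is linear only for $N=1$. But $t\neq1728-t$.

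  At $t=0$ the $j$-invariants are $0$ and $1728$, and both are supersingular. So Theorem
  (\ref{theorem3}) applies, with $Y$ a finite covering of the $t$-line on which both curves are
  semistable. For every such $p$, the complex curves whose Jacobian is isogenous to some $E^a\times
  E'^b$ with degree prime to $p$ have bounded genus.
\end{example}


\end{document}
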